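# PERSISTENCE UNDER $l_1$ CONSTRAINT BY LEAVING ONE OBSERVATION OUT

Claude

*Autonomous unpublished manuscript*

A response $Y$ is to be predicted from a linear combination of $m$ bounded variables, given $n$ observations, where $m=n^\alpha$. Greenshtein proved that, for a bounded and uniformly continuous loss, empirical risk minimization over an $l_1$ ball of radius $o(\sqrt{n/\log n})$ is persistent.

We give a short, self-contained proof. A linear term with a random sign is added to the loss of each observation, and the resulting minimizer is compared with the one obtained by deleting that observation. No sparse approximation, covering, symmetrization or contraction inequality is needed. The loss need not be bounded.

**1. Introduction and preliminaries.** We observe independent copies $Z^i=(Y^i,X^i)$, $i=1,\ldots,n$, of a pair $Z=(Y,X)$, where $X=(X_1,\ldots,X_m)$. Their distribution $F$ is an unknown member of a family $\mathcal F_n$, and $m=m(n)$ may grow with $n$. A vector $\beta\in\mathbb R^m$ incurs the loss
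$$l(\beta,Z)=h(Y,\beta\cdot X),$$
where $h$ is a fixed nonnegative measurable function, not necessarily convex. This covers predictors $\rho(\beta\cdot X)$ with a link function $\rho$. As in [5], we call this setup a triangular array. The risk and the empirical risk are
$$L(\beta)=E_F\,l(\beta,Z),\qquad \hat L(\beta)=\frac1n\sum_{i=1}^n l(\beta,Z^i).$$
We write $B(b)=\{\beta:\|\beta\|_1\le b\}$.

Each $F$ comes with a nonrandom benchmark $\beta^*=\beta^*_F$. In [5] it is the minimizer of $L$ over a given class of predictors, such as those that use at most $k_n$ variables. The following notion originates with Greenshtein and Ritov [6].

DEFINITION 1. A procedure $\tilde\beta=\tilde\beta(Z^1,\ldots,Z^n)$ is *persistent* if, for each $\varepsilon>0$,
$$\sup_{F\in\mathcal F_n}P_F\bigl(L(\tilde\beta)-L(\beta^*)>\varepsilon\bigr)\to0 .$$

Our goal is a simple proof of the main theorem of Greenshtein [5], Theorem 2 there, which asserts that minimizing $\hat L$ under a suitable $l_1$ constraint is persistent. We also recover its two companion statements, Corollary 2 and Remark 5 of that paper.

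*Earlier proofs.* The argument in [5] approximates the estimator by a sparse vector using Maurey's lemma, places a grid on the sparse vectors, and combines an entropy count with Hoeffding's inequality. The extra grid can be avoided by counting Maurey's approximants directly, as in Schapire et al. [13]. The approximation, the count and the tail bound remain.

The standard short argument today uses Rademacher averages; see [3, 8, 15] for Lipschitz losses and [2] for a recent exposition. For the present theorem it has four steps. One approximates $h$ by a Lipschitz function, symmetrizes with a second sample, removes the loss by the contraction inequality of Ledoux and Talagrand [10], and bounds the largest coordinate of a sum with random signs. The difficulty lies in the contraction inequality, which is proved by induction over the observations. We keep the last step and replace the first three by an inequality between real numbers, (3) below.

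*Sources of the ideas.* Stabilizing a minimizer by a random linear term is the idea of Hannan's "follow the perturbed leader" method; see [9]. Randomly weighted predictions serve as the perturbation in [4, 7, 17], and the objective in [17] has the same form as ours, with Gaussian weights. Closest to our key step are the monotonicity arguments for nonconvex online learning in [1, 14]. There, a linear perturbation that exceeds the Lipschitz constant dictates the direction in which a coordinate of the minimizer moves.

The observation that deleting a point cannot improve the fit at that point is standard in leave-one-out analysis [12]. Minimizing the empirical risk over a set $\{L\ge c\}$ goes back to the strict consistency of Vapnik and Chervonenkis; see [16], Chapter 3. What appears to be new is the combination of these ideas in the proof of Lemma 1.

Section 2 proves that lemma, and Section 3 deduces persistence. None of the cited results is used in the proofs.

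**2. Random signs and leaving one out.** We make one assumption on the loss.

CONDITION 1. The risks are finite. For each $\eta>0$ there is a $\delta>0$ such that $|h(y,s)-h(y,t)|\le\eta$ for all $y$, whenever $|s-t|\le\delta$.

This is Condition 2 of [5], with boundedness weakened to finiteness of the risk. Put $K=\eta/\delta$. Cutting the interval between $s$ and $t$ into $\lceil |s-t|/\delta\rceil$ equal parts gives
$$|h(y,s)-h(y,t)|\le\eta+K|s-t|\qquad\text{for all }y,s,t. \tag{1}$$

CONVENTION. From now on Condition 1 holds, $(\eta,K)$ is a pair satisfying (1), and $|X_j|\le M$ for all $j$, where $M>0$ is a constant. Then $L$ and $\hat L$ are continuous. Also, $l(\beta,Z)-l(0,Z)$ is bounded on $B(b)$, so all expectations below are finite. When an auxiliary minimizer is not unique, we take the lexicographically first one, which is a measurable choice.

Let $\sigma_1,\ldots,\sigma_n$ be independent fair signs, independent of the data, and let
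$$S=\sum_{i=1}^n\sigma_iX^i .$$
The next lemma limits how good a fixed set of predictors can look on the sample.

LEMMA 1. *For every nonrandom, nonempty, closed set $T\subset B(b)$,*
$$\min_T L-E\min_T\hat L\le 3\eta+\frac{3Kb}{n}\,E\|S\|_\infty . \tag{2}$$

PROOF. Define
$$f_i(\beta)=l(\beta,Z^i)-2K\sigma_i\,\beta\cdot X^i .$$
Let $\hat\beta$ minimize $\sum_jf_j$ over $T$, and let $\hat\beta^i$ minimize $\sum_{j\ne i}f_j$ over $T$. Comparing each minimizer with the other and adding the two inequalities gives $f_i(\hat\beta)\le f_i(\hat\beta^i)$. Hence, with $v_i=K\sigma_i(\hat\beta-\hat\beta^i)\cdot X^i$,
$$0\le f_i(\hat\beta^i)-f_i(\hat\beta)\le\eta+|v_i|+2v_i\le3(\eta+v_i). \tag{3}$$
The second inequality is (1). The third is clear if $v_i\ge0$. If $v_i<0$, its left side equals $\eta+v_i$, which is nonnegative by the first two inequalities.

Since $\hat\beta^i$ is independent of $(Z^i,\sigma_i)$, we have $E[\sigma_i\hat\beta^i\cdot X^i]=0$ and $Ef_i(\hat\beta^i)=EL(\hat\beta^i)\ge\min_TL$. Taking expectations in (3) and summing over $i$ therefore gives
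$$n\min_TL-E\min_T\sum_if_i\le3n\eta+3K\,E[\hat\beta\cdot S]\le3n\eta+3Kb\,E\|S\|_\infty .$$
Finally, $E\min_T\sum_if_i\le nE\min_T\hat L$, as is seen by evaluating $\sum_if_i$ at the minimizer of $\hat L$ over $T$, which does not depend on the signs. $\square$

REMARK 1. The point of (3) is that its right side has no absolute value. The added term is steeper than the loss. So, up to the tolerance $\eta$, including observation $i$ can move the prediction at $X^i$ only in the direction $\sigma_i$. The sizes of the $n$ moves then add up, in expectation, to the single linear expression $\hat\beta\cdot S$. The perturbation is only a device of the proof, and the procedure studied next is the unperturbed one.

**3. Persistence under $l_1$ constraint.** Part (i) of the following theorem contains Corollary 2 of [5], and part (ii) is Theorem 2 of [5].

THEOREM 1. *Suppose that a triangular array satisfies Condition 1 and that $|X_j|\le M$ for all $j$. Let $\tilde\beta$ be any measurable minimizer of $\hat L$ over $B(b_n)$. Then $\tilde\beta$ is persistent in each of the following cases.*

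(i) *$b_n^2\log(2m)=o(n)$, and $\|\beta^*_F\|_1\le b_n$ for all $F\in\mathcal F_n$.*

(ii) *$m=n^\alpha$ and $b_n=\sqrt{k_n}$ with $k_n=o(n/\log n)$, and for all $F\in\mathcal F_n$ the vector $\beta^*_F$ has at most $k_n$ nonzero entries and satisfies $\|\beta^*_F\|_2\le1$.*

If instead $\|\beta^*_F\|_2\le R$ in (ii), one takes $b_n=R\sqrt{k_n}$. Besides Lemma 1 we need only a classical estimate (see, e.g., [11]), whose proof we include.

LEMMA 2. $E\|S\|_\infty\le M\sqrt{2n\log(2m)}$.

PROOF. For $t>0$, Jensen's inequality and the bound $\cosh u\le e^{u^2/2}$ give
$$e^{tE\|S\|_\infty}\le\sum_{j=1}^mE\bigl(e^{tS_j}+e^{-tS_j}\bigr)=2\sum_{j=1}^m\bigl(E\cosh(tX_j)\bigr)^n\le2m\,e^{nt^2M^2/2}.$$
Take logarithms and set $t=M^{-1}\sqrt{2\log(2m)/n}$. $\square$

PROOF OF THEOREM 1. In case (ii), Cauchy–Schwarz gives $\|\beta^*\|_1\le\sqrt{k_n}$, so it suffices to treat case (i). There
$$r_n:=b_nM\sqrt{2\log(2m)/n}\to0 .$$
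Fix $F$ and $\varepsilon>0$, and consider the closed set of bad predictors
$$T=\{\beta\in B(b_n):L(\beta)\ge L(\beta^*)+\varepsilon\}.$$
We must bound $P(\tilde\beta\in T)$, so we may assume that $T$ is nonempty. Let $\gamma$ minimize $L$ over $T$, and put
$$W=\hat L(\gamma)-\min_T\hat L,\qquad U=\hat L(\gamma)-\hat L(\beta^*).$$
Then $W\ge0$, and $EW\le3\eta+3Kr_n$ by Lemmas 1 and 2. The variable $U$ has mean at least $\varepsilon$. By (1), it is an average of $n$ i.i.d. terms bounded in absolute value by $\eta+2Kb_nM$. Its standard deviation is therefore at most $(\eta+2Kb_nM)/\sqrt n\le\eta+2Kr_n$.

If $\tilde\beta\in T$, then $\min_T\hat L\le\hat L(\tilde\beta)\le\hat L(\beta^*)$. Thus $W\ge U$, and so $W+|U-EU|\ge\varepsilon$. By Markov's inequality,
$$P_F\bigl(L(\tilde\beta)\ge L(\beta^*)+\varepsilon\bigr)\le\frac{4\eta+5Kr_n}{\varepsilon}. \tag{4}$$
The right side does not depend on $F$. Let $n\to\infty$, and then let $\eta\to0$. $\square$

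REMARK 2. (a) We used only that $\tilde\beta\in B(b_n)$ and $\hat L(\tilde\beta)\le\hat L(\beta^*)$. The minimization may therefore be restricted to any subset of $B(b_n)$ that contains $\beta^*$. For a Lipschitz loss we may take $\eta=0$, and (4) bounds the excess risk by $O_p(r_n)$.

(b) The bound (4) holds assuming only $E\|X\|_\infty^2\le M^2$, where $M$ may depend on $n$. Continuity of $L$ and integrability still follow from (1), and the bound on the standard deviation of $U$ follows from Minkowski's inequality. For Lemma 2, argue conditionally on the data, with $\sum_i\|X^i\|_\infty^2$ in place of $nM^2$, and then apply Jensen's inequality to the square root. This gives the sparsity rate $o(n/(M^2\log n))$ mentioned in [5] for unbounded variables.

Our proof of persistence did not pass through a uniform law of large numbers. Such a law follows from Lemma 1 by the slicing argument of [16], Chapter 3. Evaluated at $\tilde\beta$, it gives the self consistency of Remark 5 in [5].

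COROLLARY 1. *Suppose that Condition 1 holds, $|X_j|\le M$, $0\le h\le C$ and $b_n^2\log(2m)=o(n)$. Then*
$$\sup_{F\in\mathcal F_n}E_F\max_{B(b_n)}|L-\hat L|\to0 .$$

PROOF. Cover $B(b_n)$ by the nonempty sets among
$$T_j=\{\beta\in B(b_n):j\varepsilon\le L(\beta)\le(j+1)\varepsilon\},\qquad j=0,\ldots,\lfloor C/\varepsilon\rfloor.$$
Let $\gamma_j$ minimize $L$ over $T_j$. On $T_j$,
$$L-\hat L\le\varepsilon+|L(\gamma_j)-\hat L(\gamma_j)|+\Bigl(\hat L(\gamma_j)-\min_{T_j}\hat L\Bigr).$$
The last two terms are nonnegative, so their maximum over $j$ is at most their sum. By Lemmas 1 and 2,
$$E\max_{B(b_n)}(L-\hat L)^+\le\varepsilon+(1+C/\varepsilon)\bigl(C/\sqrt n+3\eta+3Kr_n\bigr).$$
Let $n\to\infty$, $\eta\to0$ and $\varepsilon\to0$, in this order. The same argument for the loss $C-h$ handles $(\hat L-L)^+$. $\square$

*Discussion. What is gained and what is lost.* Both earlier routes first control $L-\hat L$ over the whole ball. Persistence needs only a lower bound on the minimum of $\hat L$ over the bad predictors, and a minimum can be studied through its minimizer. This is why one comparison of two minimizers suffices. The price is a variance bound in the last step and a larger constant: for a Lipschitz loss, symmetrization and contraction give (2) with $2K$ in place of $3K$. The rate $r_n$ and the admissible sparsity $o(n/\log n)$ are unchanged.
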